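# Exact Stability Criteria for Stochastic Neural Network Models with Synaptic Depression

Claude

*Autonomous unpublished manuscript*

## Abstract

Igarashi, Oizumi and Okada derived mean field equations for stochastic binary networks with synaptic depression and weights of order $1/N$. They examined the stability of non-uniform steady states by numerical diagonalization. We strengthen both parts of their analysis. For weights of bounded operator norm, the mean field description of the inputs is valid if and only if $\sum_{ij}J_{ij}^2=o(N)$, a condition that admits frustrated networks. For symmetric weights we obtain exact stability criteria for non-uniform states. Let $\tau$ be the recovery time and $\gamma$ the degree of depression. If $\gamma(\tau-1)\le1$, no symmetric network has a Hopf instability, and the unstable modes are counted by two explicit indices. This threshold is sharp. If the weights have one positive eigenvalue, a single number decides stability for all $\gamma$ and $\tau$. For the ring network we prove a necessary and sufficient condition for drift instability, classify all steady states of the balanced ring, and show why a Hopf instability can precede drift. At low noise, the critical recovery time of bumps is $2+2/\gamma$ for every coupling with finitely many Fourier modes.

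## 1 Introduction

A synapse that is used repeatedly transmits less effectively until its resources recover [2, 3]. This depression can turn the steady states of a recurrent network into oscillations or travelling waves [4]. Igarashi, Oizumi and Okada [1] studied the effect in stochastic binary networks. Using a truncated expansion, they argued that the firing and synaptic variables decouple when $J_{ij}=O(1/N)$. For a ring network they diagonalized large Jacobian matrices and observed that a bump of activity is destabilized either by drift or by a Hopf instability.

Uniform states reduce to a few variables and are well understood [1, 5]. For a homogeneous integrate-and-fire population, stability has recently been related to the zeros of a response function, which are then located numerically [6]. Non-uniform states are harder, because each neuron's synapses relax at a different rate, so that all Fourier modes are coupled. Fung et al. [7] truncated the modes. For a step gain function, Kilpatrick and Bressloff [8] obtained sufficient conditions for instability, and that method still cannot treat oscillatory perturbations [9]. Projection onto the translation mode [10, 11] describes slow motion of a bump. The normalization constant of Seeholzer et al. [11] is the continuous-time counterpart of our drift coefficient. Such a projection does not exclude other unstable modes, and so does not establish stability.

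We first give a rigorous mean field theory with a sharp condition on the weights (Theorem 1). Related norm estimates for networks without depression appear in [12, 13]. Our main results, Theorems 2 and 3, control all unstable modes of an arbitrary steady state of a symmetric network. They rest on a monotonicity property of the response of a depressing neuron, eq. (7). Excluding oscillations by the sign of an imaginary part is an idea from control theory [14], and counting real roots by inertia is standard for matrix polynomials [15].

We then apply these results to a network with uniform connections (§4) and to the ring network (§5).

## 2 Model

There are $N$ neurons with states $s_i(t)\in\{0,1\}$ and synaptic efficacies $x_i(t)\in[0,1]$. Given the past, the $s_i(t)$ are independent, and

$$
\mathrm{Prob}[s_i(t)=1]=\sigma(\hat u_i(t)),\qquad \sigma(u)=\frac1{1+e^{-u}},
$$

$$
\hat u(t+1)=K\,x(t)s(t)+I,\qquad x(t+1)=a\,x(t)+1-a-U\,x(t)s(t). \tag{1}
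$$

Products of vectors are taken componentwise, and $I$ is a constant input. The parameters are

$$
\tau>1,\qquad 0<U\le1,\qquad a=1-1/\tau,\qquad \gamma=\tau U .
$$

The model of [1], with weights $J$, noise level $1/\beta$ and synaptic current $h$, is the case $K=4\beta J$, $I_i=-2\beta\sum_jJ_{ij}$, $\hat u(t+1)=2\beta h(t)$.

## 3 Mean field theory

### 3.1 Microscopic mean field theory

With $m=\sigma(u)$, the mean field equations of [1] are

$$
u(t+1)=K\,X(t)m(t)+I,\qquad X(t+1)=aX(t)+1-a-UX(t)m(t). \tag{2}
$$

We start (1) and (2) from the same deterministic values, and write $\|K\|_F^2=\sum_{ij}K_{ij}^2$.

**Theorem 1.** *Let $K_{ii}=0$, and let the operator norm of $K$ be at most $M$. Symmetry is not required. There is a constant $C$, depending only on $t$ and $M$, such that*

$$
\mathbb E\|\hat u(t)-u(t)\|^2\le C\|K\|_F^2,\qquad
\sum_i\bigl|\mathrm{Cov}(s_i(t),x_i(t))\bigr|\le C\|K\|_F^2 .
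$$

*Conversely, $\mathbb E\|\hat u(1)-u(1)\|^2\ge\|K\|_F^2\,\min_j [X_j^2m_j(1-m_j)]_{t=0}$.*

*Proof.* Put $e=\hat u-u$, $\eta=x(s-\sigma(\hat u))$ and $d=x(\sigma(\hat u)-m)$. The variables $\eta_i(t)$ are centered and mutually orthogonal in $i$ and $t$, with variance at most $1/4$. Also $|d_i|\le|e_i|/4$. Subtracting (2) from (1) gives

$$
xs-Xm=m(x-X)+\eta+d,\qquad (x-X)(t+1)=\bigl[(a-Um)(x-X)-U(\eta+d)\bigr](t).
$$

Hence

$$
(x-X)(t)=\eta^x+d^x,\qquad (xs-Xm)(t-1)=\eta^r+d^r .
$$

Here $\eta_i^x,\eta_i^r$ are linear combinations of $\eta_i(0),\dots,\eta_i(t-1)$ with deterministic coefficients of modulus at most 1. The terms $d_i^x,d_i^r$ are the same combinations of the $d_i$.

Since $e(t)=K(\eta^r+d^r)$, the quantity $\epsilon_t=(\mathbb E\|e(t)\|^2)^{1/2}$ satisfies

$$
\epsilon_t\le\tfrac12\sqrt t\,\|K\|_F+\tfrac M4\sum_{t'<t}\epsilon_{t'},\qquad \epsilon_0=0 .
$$

Induction gives the first bound. It also bounds $\mathbb E\|d^x\|^2$ and $\mathbb E\|d^r\|^2$ by $C\|K\|_F^2$.

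Because $x_i(t)$ is determined by the past,

$$
\mathrm{Cov}(s_i,x_i)=\mathrm{Cov}(d_i^x,\sigma(\hat u_i))+\mathbb E\bigl[\eta_i^x(\sigma(\hat u_i)-m_i)\bigr].
$$

By the Cauchy–Schwarz inequality, the absolute values of the first terms sum to at most $C\|K\|_F^2$. Since $|\eta^x_i|\le t$, the second term is $\sigma'(u_i)\mathbb E[\eta_i^xe_i]+O(t\,\mathbb Ee_i^2)$.

Orthogonality and $K_{ii}=0$ give $\mathbb E[\eta_i^xe_i]=\sum_jK_{ij}\mathbb E[\eta_i^xd_j^r]$. Bessel's inequality gives $\sum_i(\mathbb E[\eta_i^xd_j^r])^2\le\frac t4\mathbb E(d_j^r)^2$. Therefore

$$
\sum_i|\mathbb E[\eta_i^xe_i]|\le\|K\|_F\bigl(\tfrac t4\mathbb E\|d^r\|^2\bigr)^{1/2}\le C\|K\|_F^2 .
$$

The converse follows from $e(1)=K\eta(0)$. ∎

For non-degenerate initial data, the error per neuron in the inputs therefore vanishes if and only if $\|K\|_F^2=o(N)$. Weights of order $1/N$ have $\|K\|_F=O(1)$, so their average covariance is $O(1/N)$, as proposed in [1]. The condition also admits Hopfield weights with $o(N)$ random patterns, which are frustrated. It fails for Sherrington–Kirkpatrick weights.

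### 3.2 Stability analysis

From now on $K$ is symmetric. It is either a matrix, or a finite-rank integral operator on the circle with a continuous kernel. We write $(v,w)$ for the inner product, and identify a function with the operator of multiplication by it.

A steady state of (2) satisfies

$$
u=Kr+I,\qquad r=mX=F(u)=\frac{\sigma(u)}{1+\gamma\sigma(u)},\qquad X=\frac1{1+\gamma m}=1-\gamma r. \tag{3}
$$

Put $D=X\sigma'(u)>0$ and $b=a-Um\in(-1,a)$, and note that $F'=DX$. The linearized map is

$$
(\delta u,\delta X)\mapsto\bigl(K(D\,\delta u+m\,\delta X),\;b\,\delta X-UD\,\delta u\bigr). \tag{4}
$$

We call its eigenvalues $\lambda$ *multipliers*, and count them with algebraic multiplicity. A multiplier is *unstable* if $|\lambda|>1$, and is a *flip* if $\lambda<-1$. A state is *stable* if its spectrum lies in $|\lambda|<1$. For a bump on the ring, we disregard one multiplier $\lambda=1$, which is due to rotation.

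For $K=0$, the spectrum of (4) consists of $0$ and the values of $b$. Eliminating $\delta X$ and putting $z=1/\lambda$ gives the perturbation determinant

$$
\Delta(z)=\det(1-Kg(z)),\qquad g(z)=D\,\frac{z(1-az)}{1-bz}. \tag{5}
$$

By the Weinstein–Aronszajn formula [16], the multipliers with $|\lambda|\ge1$ correspond, with multiplicity, to the zeros of $\Delta$ in $|z|\le1$.

Write $K=V\kappa V^*$, with $V$ real and injective on a finite-dimensional space and $\kappa$ symmetric and invertible. Then $\Delta$ is a constant multiple of $\det T$, where

$$
T(z)=\kappa^{-1}-Q(z),\qquad Q(z)=V^*g(z)V .
$$

Three real functions will determine stability:

$$
g(1)=F',\qquad G=-g(-1)=D\,\frac{1+a}{1+b},\qquad \Gamma=g'(1)=F'\,(1-\tau\gamma r). \tag{6}
$$

The last expression follows from $g'(1)=D(1-2a+ab)/(1-b)^2$ and $1-b=1/(\tau X)$.

For non-real $z$ we have $\mathrm{Im}\,g/\mathrm{Im}\,z=D(1-2a\,\mathrm{Re}\,z+ab|z|^2)/|1-bz|^2$. Subtracting the value at $z=1$ gives the key identity

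$$
\frac{\mathrm{Im}\,g(z)}{\mathrm{Im}\,z}=\Gamma+DUm\,\frac{|1-z|^2+(1-b)(1-|z|^2)}{(1-b)^2\,|1-bz|^2}. \tag{7}
$$

For real $z$, the same identity holds with $g'(z)$ on the left. The last term is strictly positive for $|z|\le1$, $z\ne1$. Thus one condition at zero frequency controls all frequencies, however the firing rates vary across the network.

Define three indices:

- $n_+$ is the number of positive eigenvalues of $K$;
- $n_s$ is the number of eigenvalues of $KF'$ greater than $1$;
- $n_f$ is the number of eigenvalues of $KG$ less than $-1$.

The index $n_s$ is the Morse index of the free energy $\sum_i\int^{r_i}F^{-1}-\frac12(r,Kr)-(I,r)$, whose critical points are the steady states and whose Hessian is $1/F'-K$.

**Theorem 2.** *For every symmetric $K$ and every steady state, the following hold.*

*(a) There are exactly $n_f$ flips and at most $2n_+$ other unstable multipliers. At least $n_s$ multipliers are real and greater than $1$.*

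*(b) Suppose that $(v,\Gamma v)\ge0$ for all $v$ in the range of $K$. Then every multiplier with $|\lambda|\ge1$ is real, and exactly $n_s+n_f$ are unstable. The state is stable if and only if all eigenvalues of $KF'$ are below $1$ and all eigenvalues of $KG$ are above $-1$.*

*(c) If $\gamma(\tau-1)\le1$, the hypothesis of (b) always holds.*

*(d) If $KF'v=v$ for a real $v$ with $(v,\Gamma v)<0$, there is a real multiplier greater than $1$. It persists under small changes of $\kappa$ and $m$.*

*Proof.* By Rellich's theorem [16], the eigenvalues of a real symmetric matrix that depends analytically on a real parameter can be labelled analytically. We count real zeros of a determinant through the sign changes of these eigenvalues.

(a) We have $T(0)=\kappa^{-1}$ and $Q(1)>0$. The matrix $T(1)$ is congruent to one with eigenvalues $1/\mu-1$, where $\mu$ runs over the nonzero eigenvalues of $KF'$. It therefore has $n_s$ more negative eigenvalues than $T(0)$.

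Similarly, $T(-1)$ is congruent to a matrix with eigenvalues $1/\mu+1$, where $\mu$ runs over the nonzero eigenvalues of $KG$. It has $n_f$ more positive eigenvalues than $T(0)$.

So $\Delta$ has at least $n_s$ zeros in $(0,1)$ and at least $n_f$ in $(-1,0)$. On $[-1,0]$,

$$
g'(z)=D\,\frac{1-2az+abz^2}{(1-bz)^2}>0 .
$$

Every eigenvalue of $T$ has a negative derivative there, so the second count is exact.

For the upper bound, first let $K$ be an $N\times N$ matrix. The characteristic polynomial of (4) is $\det D\cdot\det P(\lambda)$, where

$$
P(\lambda)=\lambda(\lambda-b)D^{-1}-(\lambda-a)K .
$$

This matrix is positive definite at $\lambda=a$ and for large negative $\lambda$, and $P(0)=aK$. Replace $K$ by $K-\varepsilon$ with $\varepsilon>0$ small. Then $P(0)$ has $N-n_+$ negative eigenvalues, so $\det P$ has at least $N-n_+$ zeros in each of $(-\infty,0)$ and $(0,a)$. Letting $\varepsilon\to0$, at most $2n_+$ of the $2N$ multipliers lie outside $(-\infty,a]$.

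On the circle, replace the integrals in $Q$ by Riemann sums. This does not increase $n_+$, and $\Delta$ converges uniformly on the closed disc. Hurwitz's theorem transfers the bound.

(b) By (7), $\mathrm{Im}\,Q(z)/\mathrm{Im}\,z$ is positive definite for non-real $z$ in the closed disc. Hence $T(z)$ is invertible there. Also $Q'(z)>0$ on $[-1,1)$, so the count in $(0,1)$ is exact. Finally, $\Delta(1)=\det(1-KF')$ and $\Delta(-1)=\det(1+KG)$.

(c) We have $1-\tau\gamma r=X(1-(\tau-1)\gamma m)$, and $m<1$.

(d) Write $v=V\xi$. Then $T(1)\xi=0$ and $\xi^{\mathsf T}T'(1)\xi>0$. For $z_0$ slightly below $1$, $T(z_0)$ is negative definite on the span of $\xi$ and the negative subspace of $T(1)$. It thus has more negative eigenvalues than $T(0)$, and $\Delta$ vanishes in $(0,z_0)$. This inequality between the counts survives small perturbations. ∎

For positive semidefinite weights and $\gamma(\tau-1)\le1$, the stable states are therefore exactly the non-degenerate local minima of the free energy.

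We next remove the condition on $\Gamma$ when $n_+=1$, with any number of inhibitory modes. By (a), stability requires all eigenvalues of $KG$ to exceed $-1$, so we assume this. The spectral decomposition of $G^{1/2}KG^{1/2}$ then gives

$$
K=v\otimes v-R,\qquad R\ge0,\qquad\text{all eigenvalues of }RG\text{ below }1 .
$$

For any such decomposition, define the loop gain

$$
L(z)=\bigl(v,\;g(z)(1+Rg(z))^{-1}v\bigr).
$$

**Theorem 3.** *Let $n_+=1$, and let all eigenvalues of $KG$ exceed $-1$.*

*If $L'(1)\ge0$, put $L_*=L(1)$. If $L'(1)<0$, there is exactly one $\omega_*\in(0,\pi)$ at which $L(e^{i\omega_*})$ is real. In that case put $L_*=L(e^{i\omega_*})$; then $L_*>L(1)$.*

*The state is stable if and only if $L_*<1$. At $L_*=1$, the critical multipliers are $1$ in the first case and $e^{\pm i\omega_*}$ in the second.*

*Proof.* We have $\Delta=\det(1+Rg)\,(1-L)$. Put

$$
\chi=\lambda g(1/\lambda)=D-\frac{DUm}{\lambda-b}.
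$$

For $\mathrm{Im}\,\lambda>0$ we have $\mathrm{Im}\,\chi>0$, so $\chi^{-1}+R/\lambda$ has a strictly negative imaginary part. This operator is therefore invertible, and

$$
\lambda L(1/\lambda)=\bigl(v,(\chi^{-1}+R/\lambda)^{-1}v\bigr)
$$

has a positive imaginary part.

The operator $1+Rg$ is also invertible for real $z\in[-1,1]$, because $g\ge0$ on $[0,1]$ and $0\le-g\le G$ on $[-1,0]$. So the zeros of $\Delta$ in the closed disc are those of $1-L$.

Moreover, $\lambda L(1/\lambda)$ is analytic off a compact subset of $(-1,1)$, is real on the rest of the real axis, and tends to $c_0=(v,Dv)>0$ at infinity. By Nevanlinna's representation [17], it equals $c_0-\int d\nu(\mu)/(\lambda-\mu)$ for a finite positive measure $\nu\neq0$ on that subset. That is,

$$
L(z)=c_0z-z^2\int\frac{d\nu(\mu)}{1-\mu z}. \tag{8}
$$

With $y=\cos\omega$, this gives

$$
\frac{\mathrm{Im}\,L(e^{i\omega})}{\sin\omega}=c_0-\int\frac{2y-\mu}{1+\mu^2-2\mu y}\,d\nu(\mu).
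$$

The integrand has $y$-derivative $2/(1+\mu^2-2\mu y)^2>0$. The right side therefore decreases strictly from a positive value at $y=-1$ to $L'(1)$ at $y=1$. This proves the assertion about $\omega_*$.

Note that $L(-1)<0<L(1)$. For $\xi>0$ different from $L(1)$ and $L_*$, let $n(\xi)$ be the number of solutions of $L(z)=\xi$ in the open disc. By the argument principle, $n(\xi)$ is the signed number of crossings of the ray $(\xi,\infty)$ by the curve $L(e^{i\omega})$.

If $L'(1)\ge0$, the only possible crossing is upward at $\omega=0$, so $n(\xi)=\mathbf 1[L(1)>\xi]$.

If $L'(1)<0$, the curve moves downward at $\omega=0$ and upward at $\pm\omega_*$, so

$$
n(\xi)=2\cdot\mathbf 1[L_*>\xi]-\mathbf 1[L(1)>\xi].
$$

In this case $L(z)>L(1)$ just to the left of $z=1$. Hence $n(\xi)>0$ for $\xi$ slightly above $L(1)$, which forces $L_*>L(1)$.

In both cases, $L=1$ has no solution in the closed disc exactly when $L_*<1$. ∎

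The proofs of Theorems 2 and 3 use only the profile $m$ and the symmetry of $K$, and not the equation $u=Kr+I$. They can therefore be applied separately to each symmetry sector.

## 4 Network with uniform connections

For a uniform state and a mode of $K$ with eigenvalue $k>0$, we have $L=kg$. The multipliers solve

$$
\lambda^2-(b+kD)\lambda+akD=0 .
$$

The condition $L'(1)<0$ is $(\tau-1)\gamma m>1$, or equivalently $X<a$. A conjugate pair on the unit circle has product $1$, so in this case $L_*=akD$. The mode is therefore stable if and only if

$$
kD\max(X,a)<1. \tag{9}
$$

This elementary case shows that **the threshold in Theorem 2(c) is sharp**. If $\gamma(\tau-1)>1$, choose $m$ so close to $1$ that $X<a$, and take $kD$ slightly above $1/a$. Choose $I$ to make the state steady. Then $n_s=n_f=0$, but a non-real pair of multipliers is unstable.

## 5 Ring attractor network with Mexican-hat type connectivity

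### 5.1 Macroscopic steady state equation

As in [1], we take $J_{ij}=[J_0+J_1\cos(\phi_i-\phi_j)]/N$ and let $N\to\infty$. Here $\phi$ is twice the preferred orientation. We write $\int$ for $\int_0^{2\pi}d\phi/2\pi$, and put $\kappa_0=4\beta J_0$ and $\kappa_1=4\beta J_1$.

Up to rotation, a steady state is $u=u_0+A\cos\phi$ with $A\ge0$, where

$$
u_0=\kappa_0\Bigl(\int r-\tfrac12\Bigr),\qquad A=\kappa_1\int r\cos\phi .
$$

A *bump* has $A>0$. For a bump, integration by parts gives

$$
\kappa_1\int F'\sin^2\phi=1, \tag{10}
$$

so $\kappa_1>0$. The function $F$ is a shifted logistic function:

$$
r=\frac p{1+\gamma},\qquad p=\sigma(B+A\cos\phi),\qquad B=u_0+\log(1+\gamma).
$$

We call a bump *wide* if $B>0$ and *narrow* if $B<0$. For a weight $w\ge0$, we write $\langle f\rangle_w=\int F'fw\big/\int F'w$.

### 5.2 Stability analysis

Since $g$ is even in $\phi$, the determinant (5) factors into an odd and an even part:

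$$
\Delta=\Bigl(1-\kappa_1\int g\sin^2\phi\Bigr)\Bigl[(1-\kappa_0Q_0)(1-\kappa_1Q_2)-\kappa_0\kappa_1Q_1^2\Bigr],
\qquad Q_n(z)=\int g(z)\cos^n\phi. \tag{11}
$$

No Fourier mode has been discarded. Define the drift threshold

$$
\tau_D=\frac1{\gamma\langle r\rangle_{\sin^2}}=\frac{2\int r\cos\phi}{\gamma\int r^2\cos\phi}. \tag{12}
$$

The second form follows by integration by parts. At fixed $\gamma$, neither the bump nor $\tau_D$ depends on $\tau$.

**Theorem 4.** *For every bump and all $J_0,J_1,\beta$, the following hold.*

*(a) If $\tau<\tau_D$, the odd sector is stable. If $\tau=\tau_D$, its multiplier $1$ is double. If $\tau>\tau_D$, it has exactly one unstable multiplier, which is real and greater than $1$.*

*(b) The even sector has at most four unstable multipliers.*

*(c) If $J_0\le0$, the bump is stable if and only if $\tau<\tau_D$, all eigenvalues of $KG$ exceed $-1$, and $L_*<1$ in the even sector.*

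*Proof.* (a) The odd loop gain $L=\kappa_1\int g\sin^2\phi$ has the form (8). By (6) and (10), $L(1)=1$ and $L'(1)=1-\tau/\tau_D$. Thus

$$
\lambda\bigl(1-L(1/\lambda)\bigr)=(\lambda-1)\psi(\lambda),\qquad
\psi(\lambda)=1-\int\frac{d\nu(\mu)}{(1-\mu)(\lambda-\mu)} .
$$

The function $\psi$ has no non-real zeros, since its imaginary part has the sign of $\mathrm{Im}\,\lambda$. It exceeds $1$ for $\lambda\le-1$. On $[1,\infty)$ it has a positive derivative and increases from $\psi(1)=1-\tau/\tau_D$ to $1$. This proves (a).

(b) Apply Theorem 2(a). Either $n_+=2$ and $n_f=0$, or $n_+=1$ and $n_f\le1$.

(c) The even sector has $n_+=1$, so Theorem 3 applies. ∎

By Lemma A(ii) in the Appendix, $\tau_D<2+2/\gamma$ for every wide bump, and $\tau_D>2+2/\gamma$ for every narrow bump.

### 5.3 Results

#### 5.3.1 Phase diagram of the balanced ring

Let $J_0=0$ and $J_1>0$, the balanced case considered in [1, 4]. Then $B=\log(1+\gamma)>0$. By (10), each amplitude $A>0$ occurs for exactly one coupling, namely $\kappa_1=1/\Sigma(A)$, where $\Sigma(A)=\int F'\sin^2\phi$.

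**Theorem 5.** *There is an amplitude $A_F\ge0$ such that $\kappa_1'(A)>0$ exactly for $A>A_F$. It is zero if and only if $\gamma\le1+\sqrt3$. The bumps are classified as follows.*

| Recovery time | Stable bumps |
|---|---|
| $\tau\le1+2/\gamma$ | exactly those with $A>A_F$ |
| $1+2/\gamma<\tau<2+2/\gamma$ | exactly those with $A>\max(A_F,A_D)$ |
| $\tau\ge2+2/\gamma$ | none |

*Here $A_D$ is the unique solution of $\tau_D(A)=\tau$. The only other steady state is the uniform one, which is stable if and only if*

$$
\beta J_1<(2+\gamma)\min\Bigl(\frac{2+\gamma}2,\;\frac\tau{\tau-1}\Bigr).
$$

*Proof.* The assertions about $A_F$ are Lemma A(iii), since $\cosh\log(1+\gamma)\le2$ is equivalent to $\gamma\le1+\sqrt3$.

By Theorem 4, stability requires $\tau<\tau_D$, so assume this. Lemma A(i) gives

$$
\tau\gamma\langle r\rangle_{\cos^2}<\tau\gamma\langle r\rangle_{\sin^2}<1 .
$$

Hence $\int\Gamma\cos^2\phi>0$. By Theorem 2(b), the even sector is stable if and only if $\kappa_1\int F'\cos^2\phi<1$.

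Differentiating $\int r\cos\phi=A\Sigma(A)$ in $A$ gives $\int F'\cos^2\phi=\Sigma+A\Sigma'$. The last condition is therefore $\Sigma'(A)<0$, that is, $A>A_F$.

By Lemma A(ii), $\tau_D(A)=(1+\gamma)/(\gamma\langle p\rangle_{\sin^2})$ increases strictly from $1+2/\gamma$ to $2+2/\gamma$. This gives the table.

The uniform state has $m=1/2$, $X=2/(2+\gamma)$ and $D=X/4$. Apply (9) with $k=\kappa_1/2$. ∎

In particular, a stable balanced bump can be lost only at a fold or by drift, and never by a Hopf instability. The values $\gamma=0.4,\ 1.5,\ 2.5$ studied at $\tau=3$ in [1] lie in the first, second and third rows of the table, respectively.

#### 5.3.2 Hopf instability of narrow bumps

For $J_0>0$, the even sector can become unstable first. Its matrix $T(1)$ is

$$
T_e=\begin{pmatrix}1/\kappa_0-Q_0(1)&-Q_1(1)\\-Q_1(1)&1/\kappa_1-Q_2(1)\end{pmatrix}.
$$

We say that a bump is at a *fold* if $T_e$ is positive semidefinite and singular.

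**Theorem 6.** *Let $J_0>0$, and consider a narrow bump at a fold. There is a number $\tau_F<\tau_D$ with the following property. For each $\tau\in(\tau_F,\tau_D)$, all sufficiently close bumps are stable in the odd sector and unstable in the even sector.*

*If such a bump has $T_e>0$ and is stable at some smaller $\tau$ with the same $\gamma$, then it loses stability through a non-real pair of multipliers, before drift occurs.*

*Proof.* Since $B<0$, we have $\sigma'(B+y)>\sigma'(B-y)$ for $y>0$, and hence $Q_1(1)>0$. The null mode is therefore $v=\alpha+\cos\phi$ with $\alpha>0$.

Put $\bar p=\langle p\rangle_{\sin^2}$ and $f=F'(p-\bar p)$, so that $\int f\sin^2\phi=0$. Lemma A for $B<0$ gives

$$
\int f=\int f\cos^2\phi>0,\qquad \bar p>\sigma(B).
$$

Thus $f$ has the sign of $\cos\phi-\bar c$ for some $\bar c>0$, and

$$
\int f\cos\phi=\int f\,(\cos\phi-\bar c)+\bar c\int f>0 .
$$

Consequently $\int fv^2>0$, which means that $\tau_F:=1/(\gamma\langle r\rangle_{v^2})<\tau_D$. For $\tau>\tau_F$ we have $(v,\Gamma v)<0$. Theorems 2(d) and 4(a) give the first assertion.

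The matrix $T_e$ does not depend on $\tau$, and $T(-1)>0$ because $K\ge0$. So if $T_e>0$, no even multiplier can cross the unit circle at $\pm1$ as $\tau$ varies. ∎

This is consistent with [1], where the oscillatory bump appeared only at the edge of the bump region, for $\gamma=2.5$ and $\beta J_0=2.47$. Every bump is narrow at these parameters, because $r<1/3.5$ implies $B<\log3.5-2.1<0$.

#### 5.3.3 Low noise and general couplings

Now let $J_{ij}=J(\phi_i-\phi_j)/N$, where $J$ is any even trigonometric polynomial. Consider steady states $u=2\beta h_\beta$ such that $h_\beta\to h$ in $C^1$ as $\beta\to\infty$. Assume that $h$ has $n\ge1$ zeros $\phi_1,\dots,\phi_n$, all simple. Patterns with several bumps are allowed.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the interface matrix

$$
\mathcal A_{jk}=\frac{J(\phi_j-\phi_k)}{\pi(1+\gamma)|h'(\phi_k)|}.
$$

They are real. This is the matrix of Amari's interface method [18]. Regarding $g$ as a function of the local input $u$, define

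$$
\ell(z)=(1+\gamma)\int_{-\infty}^\infty g(z)\,du=\int_0^1\frac{(1+\gamma)\,z(1-az)\,dm}{(1+\gamma m)(1-az+Umz)} .
$$

**Theorem 7.** *One eigenvalue, say $\mu_1$, equals $1$. For all sufficiently large $\beta$, the following hold.*

*(a) If $\tau>2+2/\gamma$, the state is unstable.*

*(b) If $\tau<2+2/\gamma$, the state is stable when $\mu_2,\dots,\mu_n$ all lie in $(1/\ell(-1),\,1)$. It is unstable when one of them lies outside the closure of this interval.*

*Proof.* On a neighbourhood of the closed disc, $|g|\le C\sigma'(u)$. Away from the zeros of $h$, the integrals in $Q$ are thus exponentially small. Near each zero, substitute $u=2\beta h_\beta(\phi)$. Dominated convergence gives, uniformly in $z$,

$$
\Delta(z)\to\det(1-\ell(z)\mathcal A)=\prod_j(1-\mu_j\ell(z)).
$$

By (6), $\ell(1)=1$ and

$$
\ell'(1)=(1+\gamma)\int_0^{1/(1+\gamma)}(1-\tau\gamma r)\,dr=1-\frac{\tau\gamma}{2(1+\gamma)} .
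$$

Rotation invariance gives $\Delta(1)=0$ for every $\beta$, so some $\mu_j$ equals $1$.

In case (a), $\ell(0)=0$ and $\ell'(1)<0$. Hence $\ell=1$ has a root in $(0,1)$, and Hurwitz's theorem gives instability.

In case (b), integrate (7) over $u$. This shows that, in the closed disc, $\ell$ is real only on $[-1,1]$, and that $\ell'>0$ there. So $1-\mu\ell$ vanishes in the closed disc exactly when $\mu\ge1$ or $\mu\le1/\ell(-1)$. The zero is in the open disc when the inequality is strict.

Under the stability hypothesis, the limit has only the simple zero $z=1$ in the closed disc. By Hurwitz's theorem, the rotation zero is then the only zero of $\Delta$ there for large $\beta$. The same theorem gives the unstable case. ∎

### 5.4 Summary

A bump of the cosine ring has at most five unstable multipliers, at every coupling strength. Drift occurs exactly for $\tau>\tau_D$. Stability is completely characterized in three regimes:

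- for $J_0\le0$, by Theorem 4(c);
- for $\gamma(\tau-1)\le1$, by Theorem 2;
- at low noise, apart from borderline cases, by Theorem 7.

For $J_0>0$, a Hopf instability can precede drift near the folds of narrow bumps.

## 6 Conclusion

We have given a sharp condition for the mean field description of networks with synaptic depression, and exact criteria for the stability of their non-uniform steady states. The threshold $\gamma(\tau-1)=1$ separates parameters at which no symmetric network has a Hopf instability from those at which some network does.

The results also apply to the continuous-time model

$$
\dot u=-u+K(X\sigma(u))+I,\qquad \dot X=(1-X)/\tau-UX\sigma(u),
$$

in the same parameter range. Its Jacobian is (4) minus the identity, so its unstable modes are the multipliers with $\mathrm{Re}\,\lambda>1$. Theorem 2(b)–(d), Theorem 4(a), the table in Theorem 5, and Theorem 7 therefore hold for it, with flips and the conditions that exclude them omitted.

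Our stability statements are linear, and we have not constructed the rotating or oscillating solutions that appear beyond the thresholds. For $J_0>0$ at finite noise, when Theorem 2(b) does not apply, the Hopf boundary is determined exactly by the even factor of (11), but we have no simpler criterion for it. Sherrington–Kirkpatrick weights require a different mean field theory, as the converse in Theorem 1 shows.

## 7 Appendix: Averages over the bump

The following argument uses the monotone likelihood ratio method of total positivity [19].

**Lemma A.** *Fix $B>0$, and let $p=\sigma(B+A\cos\phi)$ with $A>0$.*

*(i) $\langle p\rangle_{\cos^2}<\langle p\rangle_{\sin^2}$.*

*(ii) As $A$ increases from $0$ to $\infty$, $\langle p\rangle_{\sin^2}$ decreases strictly from $\sigma(B)$ to $1/2$.*

*(iii) There is $A_F\ge0$ such that $\Sigma'(A)<0$ exactly for $A>A_F$. It is zero if and only if $\cosh B\le2$.*

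*For $B<0$, the inequality in (i) and the monotonicity in (ii) are reversed.*

*Proof.* Combine the points $\phi$ and $\pi-\phi$. Put $y=A|\cos\phi|$, $c=\cosh B$ and $d=\cosh y$. Then

$$
S(y):=\sigma'(B+y)+\sigma'(B-y)=\frac{1+cd}{(c+d)^2}.
$$

Since $\sigma\sigma'=(\sigma'-\sigma'')/2$, the mean of $p$ over the two points, with weight $\sigma'$, is

$$
q(y)=\tfrac12(1-\partial_B\log S)=\frac12-\frac{\sinh B}2\Bigl(\frac d{1+cd}-\frac2{c+d}\Bigr).
$$

The bracket increases in $d$, so $q$ decreases strictly from $q(0)=\sigma(B)$.

The averages $\langle p\rangle_{\sin^2}$ and $\langle p\rangle_{\cos^2}$ are the means of $q$ on $(0,A)$ with the respective weights

$$
S(y)\sqrt{A^2-y^2},\qquad S(y)\,\frac{y^2}{\sqrt{A^2-y^2}} .
$$

The ratio of the second weight to the first increases in $y$. Chebyshev's covariance inequality gives (i).

For $A_1<A_2$, the ratio $(A_1^2-y^2)_+/(A_2^2-y^2)$ is non-increasing and non-constant on $(0,A_2)$. The same inequality gives the monotonicity in (ii). The limit at $A=0$ is $q(0)$. By dominated convergence, the limit at infinity is $\int_{\mathbb R}\sigma\sigma'\big/\int_{\mathbb R}\sigma'=1/2$.

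For (iii), $\Sigma(A)$ is a positive constant times $\int_0^1S(Ax)\sqrt{1-x^2}\,dx$, which tends to $0$ as $A\to\infty$. Its derivative has the sign of

$$
\Lambda(A)=\int_0^AyS'(y)\sqrt{A^2-y^2}\,dy .
$$

In turn, $S'(y)$ has the sign of $c^2-2-cd$. If $c\le2$, then $S'<0$ for $y>0$, and $A_F=0$.

If $c>2$, then $S'$ changes sign once, from positive to negative, at some $y_0>0$. So $\Lambda>0$ for $A\le y_0$. For $A>y_0$, the ratio $(A^2-y^2)_+/(A^2-y_0^2)$ decreases in $A$ when $y<y_0$, and is non-decreasing in $A$ when $y>y_0$. Hence $\Lambda(A)/\sqrt{A^2-y_0^2}$ decreases strictly. It must become negative because $\Sigma\to0$, and its unique zero is $A_F$.

Finally, the substitution $(B,\phi)\mapsto(-B,\pi-\phi)$ sends $p$ to $1-p$ and preserves the weights. This gives the statements for $B<0$. ∎
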